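\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mcal}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{Div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf\LARGE A short proof of the Alarc\'on--Souam theorem on harmonic diffeomorphisms of spherical domains}

\vspace*{0.8cm}

{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Alarc\'on and Souam proved that a sphere with at least two punctures is the image of a circular domain under a harmonic diffeomorphism. They also proved that no such map takes the disc onto a once punctured sphere, or a punctured sphere onto the complement of finitely many discs. We give a short proof of the three statements. For the first, a single subharmonic function replaces the existence and regularity theory of maximal hypersurfaces. For the second, a differential inequality in one variable replaces the rigidity theory of convex surfaces.

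\vspace*{0.1cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Harmonic diffeomorphisms $\cdot$ Maximal graphs $\cdot$ Gradient estimates

\vspace*{0.1cm}
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53C43 $\cdot$ 53C50 $\cdot$ 35B45
}

\section{Introduction}\label{sec:intro}

Whether a harmonic diffeomorphism can change the conformal type of a surface depends on the target metric. By a theorem of Heinz \cite{He}, none maps the unit disc $\D$ onto the flat plane. Collin and Rosenberg \cite{CR}, answering a question of Schoen and Yau \cite{SY}, found one from $\C$ onto the hyperbolic plane by projecting a minimal graph. Alarc\'on and Souam \cite{AS1} treated domains of the round unit sphere $\Sp$.

Write $\overline{\C}$ for the Riemann sphere, and call a domain in $\overline{\C}$ {\em circular} when all its boundary components are circles (points are not allowed). Our purpose is to give a simpler proof of the main result of \cite{AS1}:

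\begin{quote}
{\bf Theorem I} (Alarc\'on--Souam){\bf .}
{\em
\begin{enumerate}[{\rm (i)}]
\item If $p_1,\ldots,p_m\in\Sp$ are distinct and $m\geq 2$, then some circular domain $U\subset\overline{\C}$ admits a harmonic diffeomorphism onto $\Sp-\{p_1,\ldots,p_m\}$.
\item If $p\in\Sp$, then no diffeomorphism $\D\to\Sp-\{p\}$ is harmonic.
\item If $m\geq1$, $z_1,\ldots,z_m\in\overline{\C}$, and $D_1,\ldots,D_m\subset\Sp$ are pairwise disjoint closed discs, then no diffeomorphism $\overline{\C}-\{z_1,\ldots,z_m\}\to\Sp-\bigcup_j D_j$ is harmonic.
\end{enumerate}
}
\end{quote}

The map in Item (i) is obtained in \cite{AS1} by projecting a maximal graph in the Lorentzian product $\Sp\times\R_1$. The graph is a limit of solutions over spheres with shrinking holes. Three substantial theorems enter that proof: Gerhardt's solution of the Dirichlet problem \cite{Ge}, Bartnik's regularity theory \cite{Ba1} to keep the limit spacelike, and Bartnik's description of isolated singularities \cite{Ba2} to find the conformal type. Item (ii) is deduced there from results of G\'alvez--Mart\'inez and Klotz on surfaces of constant curvature, together with a rigidity theorem of Pogorelov. A later proof of Item (i), through the Minkowski problem, requires $\sum a_jp_j=0$ for some positive $a_j$ \cite{AS2}. Singular maximal surfaces in general three-dimensional spacetimes are covered by the theory of Maniscalco and Mari \cite{MM}.

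We keep the maximal graph and the shrinking holes of \cite{AS1}, but use none of these results. A smooth function $u$ on a domain of $\Sp$ is {\em maximal} if $|\nabla u|<1$ and $\Div(W\nabla u)=0$, where $W=(1-|\nabla u|^2)^{-1/2}$. The main new ingredient is the following estimate, whose proof takes a few lines.

\begin{quote}
{\bf Theorem II.}
{\em Let $\Omega\subset\Sp$ be a domain with non-empty smooth boundary. Let $u$ be maximal on $\overline{\Omega}$ and $1$-Lipschitz for the distance of $\Sp$, and put $\kappa=(W-1)/(W+1)$. Then, for every $q\in\Omega$,
\[
\kappa(q)\leq\max_{x\in\partial\Omega}\ \kappa(x)\,e^{\,\cos\dist(x,q)-\cos(u(x)-u(q))}.
\]
}
\end{quote}

Both factors on the right are at most $1$. Discarding the second gives the global gradient bound that solves the Dirichlet problem. Discarding the first gives an interior bound that survives as the holes shrink. Apart from this, Item (i) needs only textbook facts on uniformly elliptic equations and Koebe's uniformization theorem. Items (ii) and (iii) need only calculus and elementary function theory.

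Several of the ideas come from earlier work. The exponent in Theorem II is a spherical substitute for the squared Lorentzian distance, which is used for interior estimates in \cite{CY,BS,Ba1}. Solving the Dirichlet problem with radial barriers and a gradient bound follows Bartnik and Simon \cite{BS}. The identity for $\log\kappa$ is the classical Bochner formula \cite{SY}; see \cite{La} for a recent use of this function on maximal graphs over flat domains. Taking all heights equal except one is a choice that already appears in \cite{AS1}. Item (ii) adapts the Hopf differential proof of Lemaire's constancy theorem \cite{Le}, and a convexity argument in the style of Carleman removes the need for finite energy or boundary regularity. The proof of Item (iii) is that of \cite{AS1}, slightly shortened. We prove Theorem I in full. The further results of \cite{AS1}, on arbitrary compact manifolds and on moduli spaces, are neither used nor reproved.

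Section \ref{sec:preli} collects the formulas and classical results that we need. Section \ref{sec:thII} proves Theorem II and constructs the maximal graph, and Section \ref{sec:thI} proves Theorem I.

\section{Preliminaries}\label{sec:preli}

We regard $\Sp$ as a subset of $\R^3$, so that $\cos\dist(x,q)=\langle x,q\rangle$. The symbols $\nabla$ and $\Div$ refer to the round metric $g$.

A map $\phi$ from a Riemannian surface to $\Sp$ is {\em harmonic} if
\begin{equation}\label{eq:harm}
\Delta\phi=-|d\phi|^2\phi,
\end{equation}
a condition that depends only on the conformal class of the source metric. In a conformal parameter $z$ it gives $\langle\phi_{z\bar z},\phi_z\rangle=0$, so $\langle\phi_z,\phi_z\rangle$ is holomorphic (the product is extended complex bilinearly). This function vanishes exactly where $\phi$ is conformal.

Suppose that $\phi$ is also a local diffeomorphism, and let $a\geq b>0$ be the singular values of $d\phi$. Put $J=ab$ and $\kappa=(a-b)/(a+b)\in[0,1)$. The Bochner formula reads
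\begin{equation}\label{eq:bochner}
\Delta\log\kappa=2J\quad\text{where }\kappa>0.
\end{equation}
To check it, let $w$ be the expression of $\phi$ in a stereographic chart, oriented so that $|w_z|>|w_{\bar z}|$. Then $\kappa=|w_{\bar z}/w_z|$; in particular $\kappa^2$ is smooth. Equation \eqref{eq:harm} becomes $w_{z\bar z}=\Gamma w_zw_{\bar z}$ with $\Gamma=2\overline w/(1+|w|^2)$. Hence
\[
\Big(\log\frac{w_{\bar z}}{w_z}\Big)_{z\bar z}=(\Gamma w_z)_{\bar z}-(\Gamma w_{\bar z})_z=\frac{2\,(|w_z|^2-|w_{\bar z}|^2)}{(1+|w|^2)^2},
\]
and four times the real part of this identity is \eqref{eq:bochner} for the metric $|dz|^2$. Both sides of \eqref{eq:bochner} scale in the same way under a conformal change of metric.

Next let $u$ be a function on a domain $\Omega\subset\Sp$ with $|\nabla u|<1$. Its graph in $\Sp\times\R_1$ induces on $\Omega$ the Riemannian metric $h=g-du^2$, with inverse $h^{ij}=g^{ij}+W^2u^iu^j$. Here and below, indices on functions denote covariant derivatives for $g$. The maximal surface equation is
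\begin{equation}\label{eq:max}
\Mcal(u):=\Div(W\nabla u)=Wh^{ij}u_{ij}=0.
\end{equation}
The Christoffel symbols of $h$ are those of $g$ minus $W^2u^ku_{ij}$. So, when $u$ is maximal, the Laplacian of $h$ is simply $\Delta_hf=h^{ij}f_{ij}$. The function $\langle x,q\rangle$ has Hessian $-\langle x,q\rangle g$, and $h^{ij}g_{ij}=W^2+1$. Therefore
\begin{equation}\label{eq:ids}
\Delta_hu=0,\qquad |du|_h^2=W^2-1,\qquad \Delta_h\langle x,q\rangle=-(W^2+1)\langle x,q\rangle.
\end{equation}
The last identity says that ${\rm Id}:(\Omega,h)\to(\Omega,g)$ is harmonic. The singular values of this map are $W$ and $1$, so \eqref{eq:bochner} gives
\begin{equation}\label{eq:kappa}
\kappa=\frac{W-1}{W+1},\qquad \Delta_h\log\kappa=2W\quad\text{where }\kappa>0.
\end{equation}
Note that $\kappa$ increases from $0$ to $1$ as $|\nabla u|$ does.

We quote three classical results. In the first two, $\alpha\in(0,1)$ is fixed and $\Omega$ is a smooth domain with $\overline\Omega\neq\Sp$, which stereographic projection identifies with a bounded plane domain.

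\begin{enumerate}[(A)]
\item A linear second order uniformly elliptic operator with coefficients in $C^{\alpha}(\overline\Omega)$ and no zeroth order term maps $\{f\in C^{2,\alpha}(\overline\Omega): f|_{\partial\Omega}=0\}$ isomorphically onto $C^\alpha(\overline\Omega)$ \cite[Theorem 6.14]{GT}.

\item Let $\gamma<1$ and $C>0$. The $C^2$ solutions of \eqref{eq:max} with $|u|\leq C$ and $|\nabla u|\leq\gamma$ are smooth, and they form a bounded set in $C^k(K)$ for every $k$ and every compact $K\subset\Omega$. One may take $K=\overline\Omega$ for those solutions that lie in $C^{2,\alpha}(\overline\Omega)$ and are constant on each boundary component.

\item (Koebe \cite{Ko}; see also \cite{AhS}.) A Riemann surface homeomorphic to a sphere with $m$ punctures is biholomorphic to the complement in $\overline\C$ of $m$ disjoint sets, each of which is a closed round disc or a point.
\end{enumerate}

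Fact (B) belongs to the uniformly elliptic theory. Indeed, in $\Div(W\nabla u)=0$ one may replace $W$ by a smooth, nondecreasing, eventually constant function of $|\nabla u|^2$ that agrees with $W$ for $|\nabla u|\leq\gamma$. Then the H\"older estimates for the gradient \cite[Theorems 13.1 and 13.2]{GT} apply, followed by the Schauder estimates \cite[Chapter 6]{GT}.

\section{Maximal graphs with isolated singularities. Proof of Theorem II}\label{sec:thII}

\begin{proof}[Proof of Theorem II]
Set
\[
\eta(x)=\langle x,q\rangle-\cos\big(u(x)-u(q)\big).
\]
Then $\eta(q)=0$, and $\eta\leq0$ because $|u(x)-u(q)|\leq\dist(x,q)\leq\pi$. By \eqref{eq:ids},
\begin{align*}
\Delta_h\eta&=-(W^2+1)\langle x,q\rangle+(W^2-1)\cos\big(u-u(q)\big)\\
&=-(W^2-1)\eta-2\langle x,q\rangle\ \geq\ -2.
\end{align*}
Adding \eqref{eq:kappa}, we get $\Delta_h(\log\kappa+\eta)\geq 2W-2>0$ wherever $\kappa>0$. Thus $\kappa e^\eta$ has no positive interior maximum, and $\kappa(q)=\kappa(q)e^{\eta(q)}\leq\max_{\partial\Omega}\kappa e^\eta$.
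\end{proof}

For the rest of this section fix distinct points $p_1,\ldots,p_m\in\Sp$, $m\geq2$, and write $\rho_j=\dist(\cdot,p_j)$. Choose $R\in(0,\pi/2)$ so that the discs $\{\rho_j\leq R\}$ are pairwise disjoint, and put
\[
\tau=\sin R-\sin(R/2),\qquad t_1=\tau,\qquad t_2=\cdots=t_m=0.
\]
For $0<r<R/2$ let $\Omega_r=\Sp-\bigcup_j\{\rho_j\leq r\}$. For $\lambda\in[0,1]$ consider the problem of finding $u\in C^{2,\alpha}(\overline{\Omega}_r)$ with
\begin{equation}\label{eq:dir}
|\nabla u|<1\ \text{ and }\ \Mcal(u)=0\ \text{ on }\overline\Omega_r,\qquad u=\lambda t_j\ \text{ on }\{\rho_j=r\}.
\end{equation}
A solution is smooth on $\overline\Omega_r$, by (B). Extended by the constant $\lambda t_j$ over the $j$-th hole, it is $1$-Lipschitz on $\Sp$. So Theorem II applies to it.

\begin{claim}\label{cl:apriori}
Every solution of \eqref{eq:dir} satisfies $0\leq u\leq\tau$ and $|\nabla u|\leq\cos r$ on $\overline\Omega_r$, and
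\begin{equation}\label{eq:barrier}
|u-\lambda t_j|\leq\sin\rho_j-\sin r\quad\text{on }\{r\leq\rho_j\leq R\}.
\end{equation}
\end{claim}

\begin{proof}
The first bound holds because $\Delta_hu=0$. On the annulus in \eqref{eq:barrier}, the function $\beta=\sin\rho_j-\sin r$ has $|\nabla\beta|=\cos\rho_j<1$ and
\[
\Mcal(\beta)=\Div(\cot\rho_j\,\nabla\rho_j)=-1.
\]
Let $v=\pm(u-\lambda t_j)$. On the inner circle $v=0=\beta$, and on the outer one $v\leq\tau<\beta$. At an interior maximum of $v-\beta$ we would have $\nabla v=\nabla\beta$ and $\nabla^2v\leq\nabla^2\beta$, whence $0=\Mcal(v)\leq\Mcal(\beta)=-1$. This proves \eqref{eq:barrier}.

Since $u$ is constant on each boundary circle, \eqref{eq:barrier} gives $|\nabla u|\leq\cos r$ on $\partial\Omega_r$. By Theorem II, $\kappa\leq\max_{\partial\Omega_r}\kappa$, so the same bound holds on $\overline\Omega_r$.
\end{proof}

\begin{claim}\label{cl:exist}
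For $\lambda=1$, problem \eqref{eq:dir} has a solution $u_r$.
\end{claim}

\begin{proof}
The set of $\lambda\in[0,1]$ for which \eqref{eq:dir} is solvable contains $0$. It is closed by Claim \ref{cl:apriori}, fact (B) and the Arzel\`a--Ascoli theorem. It is open by the implicit function theorem, since the linearization $f\mapsto(Wh^{ij}f_j)_i$ of $\Mcal$ at a solution is invertible by (A). Hence it is all of $[0,1]$.
\end{proof}

We can now let the holes shrink.

\begin{proposition}\label{pro:graph}
There is a maximal function $u:\Sp-\{p_1,\ldots,p_m\}\to[0,\tau]$ such that $u(x)\to t_j$ as $x\to p_j$, for every $j$.
\end{proposition}

\begin{proof}
Put $b_j=\sin(\min\{\rho_j,R\})$. By Claim \ref{cl:apriori}, and since $\tau<\sin R$,
\begin{equation}\label{eq:bj}
|u_r-t_j|\leq b_j\quad\text{on }\Omega_r.
\end{equation}
Away from the punctures we have $0<b_j<\rho_j\leq\pi$. Therefore
\[
\delta=\min_j\,(\cos b_j-\cos\rho_j)
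\]
is a positive continuous function on $\Sp-\{p_1,\ldots,p_m\}$, and it does not depend on $r$. If $q\in\Omega_r$ and $\rho_j(x)=r$, then $u_r(x)=t_j$, and \eqref{eq:bj} gives
\[
\cos\dist(x,q)-\cos\big(u_r(x)-u_r(q)\big)\leq r+\cos\rho_j(q)-\cos b_j(q)\leq r-\delta(q).
\]
By Theorem II, the function $\kappa$ of $u_r$ satisfies $\kappa\leq e^{r-\delta}$ on $\Omega_r$.

So on each compact subset of $\Sp-\{p_1,\ldots,p_m\}$ there is a constant $\gamma<1$ with $|\nabla u_r|\leq\gamma$ for all small $r$. By (B) and a diagonal argument, $u_r$ converges smoothly on compact sets, along a sequence $r\to0$, to a maximal function $u$ with values in $[0,\tau]$. Finally, \eqref{eq:bj} passes to the limit, and $b_j(x)\to0$ as $x\to p_j$.
\end{proof}

\section{Existence and non-existence of harmonic diffeomorphisms. Proof of Theorem I}\label{sec:thI}

\begin{proof}[Proof of Theorem {\rm I-(i)}]
Let $\Omega=\Sp-\{p_1,\ldots,p_m\}$, let $u$ be given by Proposition \ref{pro:graph}, and let $h=g-du^2$. By (C) there is a conformal diffeomorphism $\phi:U\to(\Omega,h)$, where $U\subset\overline\C$ is bounded by $m$ circles or points. By \eqref{eq:ids}, the map $\phi:U\to(\Omega,g)$ is a harmonic diffeomorphism and $u\circ\phi$ is a harmonic function.

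Suppose that a boundary component of $U$ is a point $z_0$. A homeomorphism takes ends to ends, so $\phi(z)$ tends to some $p_j$ as $z\to z_0$. The bounded function $u\circ\phi$ extends harmonically to $z_0$, with value $t_j\in\{0,\tau\}$. As $0\leq u\leq\tau$, this is an interior extremum, and so $u$ is constant. But $u$ tends to $\tau$ at $p_1$ and to $0$ at $p_2$. Hence $U$ is a circular domain.
\end{proof}

\begin{proof}[Proof of Theorem {\rm I-(ii)}]
Suppose that $\varphi:\D\to\Sp-\{p\}$ is a harmonic diffeomorphism. Being a homeomorphism, $\varphi$ tends uniformly to $p$ as $|z|\to1$. Write $z=e^{-s+i\theta}$ with $s>0$. All integrals below are over $\theta\in[0,2\pi]$, with $s$ fixed.

The function
\[
f(z)=4z^2\langle\varphi_z,\varphi_z\rangle=|\varphi_s|^2-|\varphi_\theta|^2+2i\langle\varphi_s,\varphi_\theta\rangle
\]
is holomorphic on $\D$ and vanishes at $0$. By the mean value property,
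\[
E(s):=\int|\varphi_s|^2=\int|\varphi_\theta|^2 .
\]
Moreover $f\not\equiv0$, because $\D$ is not conformally equivalent to $\Sp-\{p\}$. So $\int|f|$ is positive and nondecreasing in $|z|$. Since $|f|\leq|\varphi_s|^2+|\varphi_\theta|^2$, there is $c>0$ with $E(s)\geq c$ for $0<s\leq1$.

Consider
\[
G(s)=\Big(\int|\varphi-p|^2\Big)^{1/2},
\]
which is smooth and positive and tends to $0$ as $s\to0$. The Cauchy--Schwarz inequality gives $(G')^2\leq E$. Choose $s_0\leq1$ so that $\langle\varphi,p\rangle\geq3/4$ for $0<s\leq s_0$. Since $|\varphi-p|^2=2-2\langle\varphi,p\rangle$ and $\int\varphi_{\theta\theta}=0$, equation \eqref{eq:harm} yields
\[
GG''+(G')^2=\tfrac12(G^2)''=\int\big(|\varphi_s|^2+|\varphi_\theta|^2\big)\langle\varphi,p\rangle\geq\tfrac32E\quad\text{on }(0,s_0].
\]
Hence $GG''\geq E/2\geq c/2$ there. In particular $G$ is convex, and $G(0^+)=0$ forces $G'>0$ and $G(s)\leq Cs$, with $C=G(s_0)/s_0$. Therefore $G''(s)\geq c/(2Cs)$, and
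\[
G'(s_0)>G'(s_0)-G'(s)\geq\frac{c}{2C}\log\frac{s_0}{s}\quad\text{for all }s\in(0,s_0).
\]
Letting $s\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm I-(iii)}]
Suppose that $\psi$ is a harmonic diffeomorphism between the two domains, and let $\kappa$ and $J$ be its functions from Section \ref{sec:preli}. Then
\[
\Delta\kappa^2\geq4J\kappa^2 .
\]
This follows from \eqref{eq:bochner} where $\kappa>0$, and it also holds at the zeros of $\kappa^2$, which are minima. So $\kappa^2$ is a bounded subharmonic function on $\overline\C-\{z_1,\ldots,z_m\}$. It extends subharmonically across the punctures and is therefore constant. Since $J>0$, the inequality forces $\kappa\equiv0$, so $\psi$ is holomorphic or antiholomorphic. Its composition with the stereographic projection from an interior point of $D_1$ is bounded, hence constant by the theorems of Riemann and Liouville. This is impossible for a diffeomorphism.
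\end{proof}

\end{document}
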